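\documentclass[11pt,oneside]{article}

\usepackage[round,colon,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Unconditional Bases in Hardy Spaces. The Smirnov Class Has None}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N^+$ be the Smirnov class of the unit disc, the endpoint $p=0$ of the scale of Hardy spaces $H^p$. It has been known since the 1980s that $H^p$ has an unconditional basis for every $p\in(0,\infty)$. We prove that $N^+$ has none. In fact, a complemented subspace of $N^+$ is finite dimensional as soon as it has an unconditional basis or is locally convex. An example shows that the identity of $N^+$ is nevertheless a conditionally convergent series of rank-one operators. The proof superposes rare, tall peaks with random phases. This forces the terms of an unconditional expansion to be more localized than holomorphic functions can be.
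\end{abstract}

\section{Introduction}

Let $m$ denote normalized arc length on the unit circle $\T$. The Smirnov class $N^+$ consists of all quotients of two bounded holomorphic functions on the unit disc whose denominator is outer. We identify $f\in N^+$ with its boundary values, denote its Taylor coefficients by $\widehat f(l)$, and set
$$\|f\|=\int_\T\log(1+|f|)\dd m.$$
This functional is subadditive and satisfies $\|cf\|\le\max(1,|c|)\|f\|$ for all scalars $c$. It makes $N^+$ an $F$--space, that is, a complete metrizable topological vector space. The dilates $f(r\,\cdot)$ converge to $f$ as $r\uparrow1$, so the polynomials are dense; see \citet{Y73} and \citet{SS75}. Each $f\in N^+$ satisfies
\begin{align}\label{eq:Poisson}
\log|f(z)|\le\int_\T P_z\log|f|\dd m,\qquad P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\qquad |z|<1;
\end{align}
see Section~II.5 in \citet{G81}. A subspace is \emph{complemented} if it is the range of a continuous linear projection. A series $\sum_jx_j$ in $N^+$ converges \emph{unconditionally} if all its rearrangements converge. Equivalently, $\|\sum_{j\in\sigma}x_j\|\to0$ as $\min\sigma\uparrow\infty$, uniformly over finite sets $\sigma\subset\N$.

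Five properties of a closed subspace $Y\subset N^+$ will be compared:
\begin{enumerate}[label={\rm(\Roman{*})}, ref={\rm(\Roman{*})}]
\item\label{I} $Y$ is finite dimensional.
\item\label{II} $Y$ is complemented and locally convex.
\item\label{III} $Y$ is complemented and has an unconditional basis.
\item\label{IV} There are continuous linear functionals $\varphi_j$ on $N^+$ and functions $e_j\in N^+$ such that $\sum_j\varphi_j(f)e_j$ converges unconditionally for each $f\in N^+$, and has the sum $f$ for each $f\in Y$.
\item\label{V} As in \ref{IV}, except that the convergence need not be unconditional.
\end{enumerate}

Point evaluations separate the elements of $N^+$, so \ref{I} implies \ref{II} and \ref{III}. Composing the coefficient functionals of a basis with a projection gives \ref{III}~$\Rightarrow$~\ref{IV}, and \ref{IV}~$\Rightarrow$~\ref{V} is trivial.

The question whether $Y=N^+$ satisfies \ref{III} is the endpoint of a classical problem. For $1<p<\infty$, the space $H^p$ is isomorphic to $L^p$ by \citet{B55}, and hence has an unconditional basis. \citet{M80} settled the case $p=1$, and \citet{C80} gave an explicit basis. For $0<p<1$, unconditional bases were built from splines by \citet{SS83} and \citet{W84}. The order of these splines increases as $p\downarrow0$, and the constructions give no information on $N^+$.

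Work on the linear structure of $N^+$ has relied on its Fr\'echet envelope. \citet{Y73} determined the dual of $N^+$, and his description shows that the envelope is a nuclear power series space; see \citet{N90} for this approach and its extension to polydiscs. Nuclearity excludes complemented Banach subspaces of infinite dimension. It excludes neither \ref{II} nor \ref{III}, since the envelope is itself locally convex and has the monomials as an absolute basis. To our knowledge, it has remained open whether $N^+$ has an unconditional basis and whether \ref{II} implies \ref{I}. The next theorem answers both questions.

\begin{theorem}\label{T:1}
Properties \ref{I} -- \ref{IV} are equivalent. In particular, $N^+$ has no unconditional basis. Nor is it isomorphic to a complemented subspace of any $F$--space with an unconditional basis.
\end{theorem}

\begin{proof}
Assume \ref{IV}. The operator $Tf=\sum_j\varphi_j(f)e_j$ fixes every element of $Y$. By Theorem~\ref{T:2} in Section~\ref{S:random}, it cannot have infinitely many linearly independent eigenvectors with eigenvalue $1$. Hence \ref{I} holds.

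To complete the equivalence, we show \ref{II}~$\Rightarrow$~\ref{IV}. Let $Q$ be a projection onto $Y$ and $\rho$ a continuous seminorm on $Y$. The estimates \eqref{eq:coef} and \eqref{eq:dual} of Section~\ref{S:ex}, the latter applied to $\rho\circ Q$, give $\sum_k|\widehat f(k)|\rho(Qz^k)<\infty$ for each $f\in N^+$. Since $Y$ is complete and locally convex, $\sum_k\widehat f(k)Qz^k$ converges unconditionally. Its sum is continuous in $f$ by the Banach--Steinhaus theorem. It equals $Qf$ for polynomials, and therefore for all $f$. This is \ref{IV}.

Finally, suppose that $Z$ is an $F$--space with an unconditional basis $(b_j)$ and coefficient functionals $(b_j^*)$, and that $A:N^+\to Z$ and $B:Z\to N^+$ are continuous linear maps such that $BA$ is the identity. Then $Y=N^+$ satisfies \ref{IV} with $\varphi_j=b_j^*\circ A$ and $e_j=Bb_j$, which is impossible.
\end{proof}

The last two assertions carry over to the Smirnov class of a polydisc, because setting all variables but one equal to zero projects that space onto a copy of $N^+$.

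Section~\ref{S:ex} constructs the test functions for the proof and shows that \ref{V} does not imply \ref{IV}. We do not decide whether $N^+$ has a conditional Schauder basis. We do show, in Theorem~\ref{T:3}, that no such basis can satisfy a maximal inequality.

\section{Two examples}\label{S:ex}

We begin with a coefficient estimate. For $0<y\le1/2$ and $|z|=1-y$ we have $P_z\le2/y$, and Cauchy's formula gives
\begin{align}\label{eq:Cauchy}
|\widehat f(l)|\le e^{2ly}\max_{|z|=1-y}|f(z)|.
\end{align}
Let $\mathcal B$ be a bounded subset of the topological vector space $N^+$, and let $s\in(0,1]$. There is $c>0$ such that $\|cf\|\le s^2/16$ for all $f\in\mathcal B$. For $l\ge1$, we use \eqref{eq:Poisson} and \eqref{eq:Cauchy} with $y=s/(4\sqrt l)$ and get $c|\widehat f(l)|\le e^{s\sqrt l}$. The case $l=0$ is covered by \eqref{eq:Poisson} alone. Thus
\begin{align}\label{eq:coef}
\sup_{f\in\mathcal B}\ \sup_{l\ge0}\ e^{-s\sqrt l}|\widehat f(l)|<\infty\qquad\text{for each }s>0.
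\end{align}
This estimate and \eqref{eq:dual} below go back to \citet{Y73}. The first example writes a very large multiple of $z^k$ as an average of a moderate number of small elements of $N^+$.

\begin{ex}\label{Ex:1}
Let $t>0$. For all sufficiently large $k$, we construct polynomials $F_0,\dots,F_k$ such that
\begin{align}\label{eq:peaks}
\frac1{k+1}\sum_{\nu=0}^kF_\nu=e^{t\sqrt k}z^k\qquad\text{and}\qquad\max_\nu\|kF_\nu\|\le t^2.
\end{align}
Let $C_n$ be the Chebyshev polynomial of degree $n=\lfloor k/2\rfloor$, and set
$$G(e^{\mathrm i\theta})=C_n\left(\cos\theta+\frac{2t^2}k\right)^2,\qquad\gamma=\int_\T G\dd m,\qquad F=\frac{e^{t\sqrt k}}\gamma z^kG.$$
The function $G$ is a nonnegative trigonometric polynomial of degree at most $k$. Hence $G\le(2k+1)\gamma$, and $F$ is a polynomial in $z$ of degree at most $2k$ with
$$\widehat F(k)=e^{t\sqrt k}\qquad\text{and}\qquad|F|\le(2k+1)e^{t\sqrt k}\quad\text{on }\T.$$
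As $k\uparrow\infty$, we have
$$G(1)=\cosh^2\big(n\operatorname{arcosh}(1+2t^2/k)\big)=e^{(2+o(1))t\sqrt k}.$$
The arc $\{\cos\theta>1-2t^2/k\}$ has measure $(2/\pi+o(1))t/\sqrt k$. Outside this arc $G\le1$, and therefore
$$|F|\le\frac{(2k+1)e^{t\sqrt k}}{G(1)}=e^{-(1+o(1))t\sqrt k}.$$
It follows that $\|kF\|\le2t^2/\pi+o(1)$.

Now let $\omega=e^{2\pi\mathrm i/(k+1)}$ and $F_\nu(z)=\omega^{-\nu k}F(\omega^\nu z)$. Averaging over $\nu$ retains only the coefficients whose index is congruent to $k$ modulo $k+1$. The only such index in $\{0,\dots,2k\}$ is $k$, which proves \eqref{eq:peaks}.\qed
\end{ex}

A continuous seminorm $\rho$ on $N^+$ is bounded by $1$ on $\{\|f\|\le t^2\}$ for some $t>0$. For this $t$, Example~\ref{Ex:1} yields
\begin{align}\label{eq:dual}
\rho(z^k)\le e^{-t\sqrt k}\qquad\text{for all large }k.
\end{align}

The second example shows that unconditionality cannot be dropped from \ref{IV}. It uses the repetition device of \citet{P71}.

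\begin{ex}\label{Ex:2}
We claim that $Y=N^+$ satisfies \ref{V}. Set $S_0=0$ and
$$S_nf=\sum_{k=0}^{n^3}\left(1-\frac1n\right)^k\widehat f(k)z^k,\qquad n\in\N.$$
Given $f\in N^+$, there is $c$ such that $|\widehat f(k)|\le ce^{\sqrt k/2}$ for all $k$, by \eqref{eq:coef}. For $k>n^3$ we have $(1-1/n)^k\le e^{-\sqrt k}$. Hence $S_nf-f((1-1/n)\,\cdot)$ tends to zero uniformly, and $S_nf\to f$ in $N^+$.

Write $(S_n-S_{n-1})f=\sum_{k\le n^3}d_{n,k}\widehat f(k)z^k$, where $|d_{n,k}|\le1$. For $n=1,2,\dots$ in turn, run $3^{n^2}$ times through the list
$$3^{-n^2}d_{n,k}\widehat f(k)z^k,\qquad k=0,\dots,n^3.$$
This gives a series of the form required in \ref{V}. A partial sum that ends in the $n$th stage equals $S_{n-1}f+\vartheta(S_n-S_{n-1})f$ for some $\vartheta\in[0,1]$, up to an error bounded uniformly by $c(n^3+1)e^{n^{3/2}/2}3^{-n^2}$. The series therefore converges to $f$.\qed
\end{ex}

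\section{A randomized superposition}\label{S:random}

In this section, $\varphi_j$ are continuous linear functionals on $N^+$ and $e_j\in N^+$, for $j\in\N$. We study the condition
\begin{align}\tag{$\mathfrak U$}\label{eq:U}
Tf=\sum_j\varphi_j(f)e_j\quad\text{converges unconditionally for each }f\in N^+.
\end{align}
Under \eqref{eq:U}, the operator $T$ is continuous by the Banach--Steinhaus theorem. We write $T_{l,k}$ for the $l$th Taylor coefficient of $Tz^k$.

\begin{theorem}\label{T:2}
Assume \eqref{eq:U}. If $f_1,f_2,\dots$ are linearly independent and $Tf_n=\lambda_nf_n$ for all $n$, then $\sum_n|\lambda_n|^p<\infty$ for each $p>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:1} below, there is $s>0$ such that $|T_{l,k}|\le e^{-2s\sqrt k}$ whenever $k$ is large and $l\le16k$. The set $\{Tz^k:k\ge0\}$ is bounded, so \eqref{eq:coef} gives $|T_{l,k}|\le c_1e^{s\sqrt l/4}$ for all $k$ and $l$.

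Let $H$ be the Hilbert space of power series with norm $|f|_H^2=\sum_l|\widehat f(l)|^2e^{-2s\sqrt l}$. By \eqref{eq:coef}, $N^+$ is contained in $H$, and the inclusion maps bounded sets to bounded sets. It is thus continuous. For large $k$,
$$|Tz^k|_H^2\le e^{-4s\sqrt k}\sum_{l\le16k}e^{-2s\sqrt l}+c_1^2\sum_{l>16k}e^{-3s\sqrt l/2}\le c_2e^{-4s\sqrt k}.$$
The vectors $u_k=e^{s\sqrt k}z^k$ form an orthonormal basis of $H$, and $|Tu_k|_H\le c_3e^{-s\sqrt k}$ for all $k$. Hence the restriction of $T$ to the polynomials extends to a compact operator on $H$, whose $(n+1)$st singular value is at most
$$\Big(\sum_{k\ge n}|Tu_k|_H^2\Big)^{1/2}\le c_4e^{-s\sqrt n/2}.$$
This operator agrees with $T$ on $N^+$, since the polynomials are dense there. The inequality of \citet{W49} states that, for a compact operator on a Hilbert space and any $p>0$, the sum of the $p$th powers of the moduli of the eigenvalues, counted with multiplicity, is at most the corresponding sum for the singular values. The assertion follows.
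\end{proof}

The core of the argument is the following estimate.

\begin{lemma}\label{L:1}
Assume \eqref{eq:U}. Then there is $t>0$ such that $|T_{l,k}|\le e^{-t\sqrt k}$ for all large $k$ and all $l\le16k$.
\end{lemma}

We prove it after three auxiliary results. The first passes from subsums to bounded multipliers. Results of this kind are well known for convergence in measure; see \citet{MP73} and \citet{RW75}.

\begin{lemma}\label{L:2}
There is a constant $K$ such that, for all $x_1,\dots,x_n\in N^+$ and all scalars $a_j$ with $|a_j|\le1$,
$$\Big\|\sum_ja_jx_j\Big\|\le K\max_{\sigma\subset\{1,\dots,n\}}\Big\|\sum_{j\in\sigma}x_j\Big\|.$$
\end{lemma}

\begin{proof}
Each number in $[-1,1]$ has the form $4a-2$ with $a\in[1/4,3/4]$. Treating real and imaginary parts separately, we may thus assume that all $a_j$ lie in $[1/4,3/4]$. Let $U_j$ be independent and uniformly distributed on $(0,1)$, and set $Z=\sum_j\1_{\{U_j\le a_j\}}x_j$ and $b=\sum_ja_jx_j$.

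At a given point of $\T$, put $v^2=|b|^2+\sum_j|x_j|^2$. The variables $\1_{\{U_j\le a_j\}}-a_j$ are independent, centered, bounded by $1$, and have variance at least $3/16$. Hence
$$\E[|Z|^2]\ge\frac3{16}v^2\qquad\text{and}\qquad\E[|Z|^4]\le8\Big(|b|^4+3\Big(\sum_j|x_j|^2\Big)^2\Big)\le24v^4.$$
By the Paley--Zygmund inequality, $|Z|\ge|b|/4$ holds with probability at least $c$, where $c>0$ is an absolute constant. Therefore $\log(1+|b|)\le(4/c)\E[\log(1+|Z|)]$. It remains to integrate over $\T$.
\end{proof}

By a \emph{multiplier} we mean a finitely supported scalar sequence $a=(a_j)$ with all $|a_j|\le1$, and we set $T_af=\sum_ja_j\varphi_j(f)e_j$. Under \eqref{eq:U}, the finite subsums of $\sum_j\varphi_j(f)e_j$ form a bounded set for each $f$. The Banach--Steinhaus theorem and Lemma~\ref{L:2} then provide $\delta\in(0,1)$, fixed from now on, such that
\begin{align}\label{eq:equi}
\|T_af\|\le1\qquad\text{for all multipliers }a\text{ and all }f\text{ with }\|f\|\le\delta.
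\end{align}

The next lemma improves \eqref{eq:equi} to an asymptotic bound that is linear in the size of $f$. Random superposition is used for the same purpose in the maximal principles of \citet{S61} and \citet{N70}.

\begin{lemma}\label{L:3}
Assume \eqref{eq:U} and let $0<\mu\le\delta$. Let $(a^r)_{r\in\N}$ be multipliers with pairwise disjoint supports. Let $f_r\in N^+$ and $R_r\ge1$ satisfy $\|R_rf_r\|\le\mu$ and $R_r\to\infty$. Then
$$\limsup_{r\uparrow\infty}\int_\T\log^+\frac{|T_{a^r}f_r|}{R_r}\dd m<\frac{2\mu}\delta.$$
\end{lemma}

\begin{proof}
Set $h_r=T_{a^r}f_r$ and $n=\lfloor\delta/\mu\rfloor$. Suppose that $\int_\T\log^+(|h_r|/R_r)\dd m\ge\beta$ for infinitely many $r$, and discard the other indices. Since $1/n<2\mu/\delta$, it suffices to show that $n\beta\le1$.

For fixed $q$, we have $T_{a^r}f_q\to0$ as $r\uparrow\infty$, by \eqref{eq:U} and Lemma~\ref{L:2}. We also have $T_{a^q}f_r\to0$. Indeed, \eqref{eq:equi} gives $\|R_r\varphi_j(f_r)e_j\|\le1$ for each $j$. If $e_j\ne0$, the sequence $(R_r\varphi_j(f_r))_r$ is thus bounded, and $\varphi_j(f_r)\to0$.

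Let $\varepsilon>0$. We can now select $n$ indices, each large enough in terms of the previous ones, such that after relabelling them as $1,\dots,n$,
$$\|T_{a^r}f_q\|\le\varepsilon\quad\text{for }q\ne r,\qquad\int_\T(W_{r-1}-\log R_r)^+\dd m\le\varepsilon.$$
Here $W_0=0$ and $W_r=\max_{q\le r}\log^+|h_q|$, which is integrable. From
$$W_r-W_{r-1}=(\log^+|h_r|-W_{r-1})^+\ge\log^+\frac{|h_r|}{R_r}-(W_{r-1}-\log R_r)^+$$
we obtain $\int_\T W_n\dd m\ge n(\beta-\varepsilon)$.

Let $\theta_1,\dots,\theta_n$ be independent and uniformly distributed on $\T$. Then $a=\sum_{r\le n}\theta_ra^r$ is a multiplier, and $f=\sum_{r\le n}f_r$ satisfies $\|f\|\le\delta$. By \eqref{eq:equi},
$$\Big\|\sum_{r\le n}\theta_rh_r\Big\|\le\|T_af\|+n^2\varepsilon\le1+n^2\varepsilon.$$
The function $w\mapsto\log^+|w|$ is subharmonic. Averaging over all phases other than $\theta_q$ therefore shows that $\E[\log^+|\sum_r\theta_rh_r|]\ge\log^+|h_q|$ on $\T$, for each $q\le n$. Consequently,
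$$n(\beta-\varepsilon)\le\int_\T W_n\dd m\le1+n^2\varepsilon.$$
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

A holomorphic function that obeys such linear bounds at many scales must be very small inside the disc. This is a finite version of the divergence of the logarithmic integral; see \citet{K88}.

\begin{lemma}\label{L:4}
Let $C\ge1$, let $L\ge512C(2C+33)$ be an integer, and let $S>0$ and $0<y\le2^{-L-3}/C$. If $g\in N^+$ satisfies
\begin{align}\label{eq:scales}
\int_\T\log^+\big(e^{2^iS}|g|\big)\dd m\le C4^iSy,\qquad i=0,\dots,L+1,
\end{align}
then $|g(z)|\le e^{-33S}$ whenever $|z|=1-y$.
\end{lemma}

\begin{proof}
Let $|z|=1-y$ and $1\le i\le L$, and set $A_i=\{\log|g|>-2^iS\}\subset\T$. On $A_i$, the integrand in \eqref{eq:scales} with index $i+1$ is at least $2^iS$. Hence $m(A_i)\le w_i$, where $w_i=4C2^iy\in[y,1/2]$.

Consider the arc of measure $2w_i$ centered at $z/|z|$. At least half of it lies outside $A_i$. Its points $\zeta$ satisfy $|\zeta-z|\le y+2\pi w_i\le8w_i$, so that
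$$\int_{\T\setminus A_i}P_z\dd m\ge w_i\,\frac y{64w_i^2}=\frac1{256\,C2^i}.$$
On $\T$ we have
$$\log|g|\le\log^+|g|-\sum_{i=1}^L2^{i-1}S\,\1_{\T\setminus A_i}.$$
We insert this into \eqref{eq:Poisson}, and bound the first term by means of $P_z\le2/y$ and the case $i=0$ of \eqref{eq:scales}. This gives
\[
\log|g(z)|\le2CS-\frac{LS}{512C}\le-33S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:1}]
Set $C=2/\delta$, choose $L$ as in Lemma~\ref{L:4}, and let $t_i=2^{i-L-1}\sqrt\delta$ for $i=0,\dots,L+1$. For large $k$, let $F^{i,k}_0,\dots,F^{i,k}_k$ be the polynomials of Example~\ref{Ex:1} for $t=t_i$. Suppose that the lemma is false. Then, for each $t>0$, there are arbitrarily large $k$ such that $|T_{l,k}|>e^{-t\sqrt k}$ for some $l\le16k$.

We first locate these entries in disjoint blocks of the convergent series
$$T_{l,k}=\sum_j\varphi_j(z^k)\widehat{e_j}(l).$$
For each fixed $J$, the estimates \eqref{eq:coef} and \eqref{eq:dual} yield $\tau>0$ such that the first $J$ terms contribute at most $e^{-\tau\sqrt k}$ in modulus, for all large $k$ and all $l\le16k$. At the $r$th step, we let $J$ be the last index used so far and apply our assumption with $t=\min(1/r,\tau/2)$. In this way we find integers $k_r\uparrow\infty$ and $l_r\le16k_r$, and pairwise disjoint finite sets $I_r\subset\N$, such that
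\begin{align}\label{eq:blocks}
\Big|\sum_{j\in I_r}\varphi_j(z^{k_r})\widehat{e_j}(l_r)\Big|\ge\frac12e^{-\sqrt{k_r}/r}.
\end{align}
We take $k_1$ so large that all the polynomials $F^{i,k_r}_\nu$ are defined.

Next, we extract from each block one function that can be tested at all the scales $t_i$. Fix $r$ and write $k=k_r$. By \eqref{eq:peaks}, to each $j\in I_r$ we can assign a label $(\nu_0,\dots,\nu_{L+1})\in\{0,\dots,k\}^{L+2}$ such that
\begin{align}\label{eq:labels}
|\varphi_j(F^{i,k}_{\nu_i})|\ge e^{t_i\sqrt k}|\varphi_j(z^k)|,\qquad i=0,\dots,L+1.
\end{align}
Split the sum in \eqref{eq:blocks} according to the labels, and choose a label whose part of the sum has the largest modulus. Let $\sigma_r\subset I_r$ be the set of indices with this label, and let $f_{i,r}=F^{i,k}_{\nu_i}$ be the corresponding polynomials. The function
$$g_r=\frac1{k_r}\sum_{j\in\sigma_r}\varphi_j(z^{k_r})e_j$$
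then satisfies
\begin{align}\label{eq:lower}
|\widehat{g_r}(l_r)|\ge\frac{e^{-\sqrt{k_r}/r}}{2(k_r+1)^{L+3}}.
\end{align}

Now fix $i$. By \eqref{eq:labels}, there are multipliers $a^r$, supported in $\sigma_r$, such that
$$T_{a^r}f_{i,r}=k_re^{t_i\sqrt{k_r}}g_r.$$
Moreover, $\|k_rf_{i,r}\|\le t_i^2\le\delta$. Lemma~\ref{L:3}, with $\mu=t_i^2$ and $R_r=k_r$, shows that
$$\int_\T\log^+\big(e^{t_i\sqrt{k_r}}|g_r|\big)\dd m\le Ct_i^2$$
for all large $r$. There are only finitely many values of $i$. Thus, for all large $r$, the function $g_r$ satisfies the assumptions of Lemma~\ref{L:4} with $S=t_0\sqrt{k_r}$ and $y=t_0/\sqrt{k_r}$. Since $2l_ry\le32S$, that lemma and \eqref{eq:Cauchy} give
$$|\widehat{g_r}(l_r)|\le e^{32S-33S}=e^{-t_0\sqrt{k_r}}.$$
As $t_0$ and $L$ do not depend on $r$, this contradicts \eqref{eq:lower} for large $r$.
\end{proof}

Theorem~\ref{T:2} also restricts conditional bases. The partial sums of martingale and wavelet expansions are controlled by a maximal function. In $N^+$, not even the individual terms of a basis expansion can be controlled in this way.

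\begin{theorem}\label{T:3}
Suppose that an infinite dimensional complemented subspace $Y\subset N^+$ has a Schauder basis $(e_j)$ with coefficient functionals $(\varphi_j)$. Then there is $f\in Y$ such that
$$\int_\T\log\Big(1+\sup_j|\varphi_j(f)e_j|\Big)\dd m=\infty.$$
\end{theorem}

\begin{proof}
Extend each $\varphi_j$ to $N^+$ by composing it with a fixed projection onto $Y$. If the integral were finite for every $f\in Y$, it would be finite for every $f\in N^+$. For finite $\sigma\subset\{J+1,J+2,\dots\}$ we have
$$\Big\|\sum_{j\in\sigma}j^{-2}\varphi_j(f)e_j\Big\|\le\int_\T\log\Big(1+\frac1J\sup_j|\varphi_j(f)e_j|\Big)\dd m,$$
and the right-hand side would tend to zero as $J\uparrow\infty$, by dominated convergence. So \eqref{eq:U} would hold for the functionals $j^{-2}\varphi_j$. The resulting operator satisfies $Te_j=j^{-2}e_j$, which contradicts Theorem~\ref{T:2} with $p=1/2$.
\end{proof}

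\setlength{\bibsep}{1pt}
\end{document}
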